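\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[a4paper,width=160mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\operatorname{O}(2)}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of the lattice formula for Real Fr{\o}yshov invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jo's formula for the Real Fr{\o}yshov invariant of the boundary of an almost rational plumbing with an involution. Under a simple algebraic condition, the invariant can be read off from the action of the Real involution on $S^1$-equivariant Floer cohomology relative to the reducibles. In the setting of the formula, this action comes from the reflection of an interval, and it remains only to count the subintervals that the reflection preserves. No $\Ot$-equivariant lattice spectrum is needed.
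\end{abstract}

\maketitle

\section{Introduction}

A smooth orientation-preserving involution $\tau$ of a rational homology $3$-sphere $Y$ is called \emph{odd} if its fixed set is a nonempty link. A $\operatorname{spin}^c$ structure $\fs$ is then called \emph{Real} if $\tau^*\fs\cong\overline{\fs}$. In this situation Manolescu's Seiberg--Witten Floer spectrum \cite{Man03} carries an additional involution $I$. From the fixed points of $I$, Konno--Miyazawa--Taniguchi \cite{KMT24} obtained the \emph{Real Fr{\o}yshov invariant}
\[
\delta_R(Y,\fs,\tau)\in\mathbb{Q}.
\]

In their work on cables of the figure-eight knot, Kang--Park--Taniguchi \cite{KPT26} computed this invariant for the spin structures on certain plumbed double branched covers. They did so by refining the lattice spectrum of Dai--Sasahira--Stoffregen \cite{DSS26}. Fukumoto--Taniguchi \cite{FT26} treated a class of spin Seifert manifolds by orbifold methods. Jo \cite{Jo26a} extended the lattice computation to all Real $\operatorname{spin}^c$ structures and applied it to the nonorientable $4$-genus of torus knots. The purpose of this paper is to give a simpler proof of Jo's formula. We write $W_\Gamma$ for the plumbing on a negative definite tree $\Gamma$, and $Y_\Gamma$ for its boundary.

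\begin{theorem}[{\cite[Theorem 1.1]{Jo26a}}]\label{thm:main}
Consider an almost rational graph $\Gamma$, a smooth orientation-preserving involution $\tau$ of $W_\Gamma$ that is odd on $Y_\Gamma$, and a Real spin$^c$ structure $\fs$ on $Y_\Gamma$. If the lattice homology of $(\Gamma,\fs)$ is carried by an almost $I$-invariant path\footnote{These terms are recalled in Sections \ref{subsec:paths} and \ref{subsec:almost}.} $(\ft_{-n},\dots,\ft_{-1},\ft_1,\dots,\ft_n)$, then
\[
\delta_R(Y_\Gamma,\fs,\tau|_{Y_\Gamma})=\frac{c_1(\ft_{\pm1})^2-\sigma(W_\Gamma)}{16}.
\]
\end{theorem}

Beyond the constructions of Floer spectra and Bauer--Furuta maps, we quote one result from gauge theory: the $S^1$-equivariant equivalence of \cite{DSS26}, stated below as Theorem \ref{thm:DSS}. That result does not involve $\tau$, and the proofs in \cite{KPT26,Jo26a} rest on it as well. We do not revisit the separate combinatorial question of when such paths exist, for which see \cite[Theorem 1.2]{Jo26a}.

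\subsection*{Outline of the proof}
Let $F$ be a space representing the Floer spectrum, and consider the finite-dimensional vector space
\[
M=H^*_{S^1}(F,F^{S^1};\F_2)
\]
with its involution $I$. Suppose that every invariant class in $M$ is the sum of a class coming from $F^{S^1}$ and a class of the form $x+Ix$. Proposition \ref{prop:criterion} shows that $\delta_R$ is then, up to normalization, the dimension of $\ker(1+I)/\im(1+I)$. Its proof uses only the Gysin sequence of a double cover and localization for one involution.

For a plumbing, Theorem \ref{thm:DSS} identifies each graded piece of $M$ with the locally constant functions on a union of subintervals of the path. The involution acts by reflecting the path. A reflection preserves at most one of these subintervals, namely the one through the midpoint. This verifies the hypothesis, and counting the degrees in which that subinterval is present gives the formula.

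The earlier proofs work at the level of spaces. Kang--Park--Taniguchi build an $\Ot$-equivariant lattice spectrum and an $\Ot$-map from it to $F$. Jo keeps this spectrum and rebuilds the equivalence of \cite{DSS26} so that it is $\Ot$-equivariant away from a central cylinder. Smith theory and Borel's dimension formula for $\Z_2\times\Z_2$ are then applied to a mapping cone. Our proof needs none of these steps, and uses the equivalence of \cite{DSS26} as it stands. The reason is that a class in $M$ is determined by its values at the vertices of the path. The homotopies along the edges therefore never have to be compatible with $I$.

Several ingredients have precedents. Lemmas \ref{lem:naturality} and \ref{lem:center} are elementary observations also used in \cite[Section 4]{KPT26} and \cite[Sections 2.7 and 4.1]{Jo26a}; we include their proofs. The dimension count in Proposition \ref{prop:criterion} is the classical equality case of the Borel--Swan inequality, known in real algebraic geometry as Galois-maximality \cite{Kra83}. Reflections of graded roots were used by Dai--Manolescu \cite{DM19} in involutive Floer theory, and Hendricks \cite{Hen25} constructed a localization spectral sequence for Real Heegaard Floer homology. Closest in spirit are two papers on $\Ot$-equivariant Fr{\o}yshov invariants. Baraglia--Hekmati \cite{BH24} introduced these invariants and computed examples by a spectral sequence from ordinary Floer cohomology. Jo \cite{Jo26b} showed that their stable value is $2\delta_R$, by restricting to the subgroup $\{\pm1,\pm I\}$ and localizing. Step 2 of Proposition \ref{prop:criterion} uses the same subgroup, but we do not need the results of either paper on these invariants.

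\section{Seiberg--Witten Floer spectra}

We fix notation, following \cite{Man03,KMT24,KPT26}. All cohomology has coefficients in $\F_2$, and all maps and homotopies are based.

\subsection{Spaces of type SWF}
Write $\Ot=S^1\rtimes\langle I\rangle$ and $\Z_2=\{\pm1\}\subset S^1$, with
\[
H^*(BS^1)=\F_2[U],\qquad H^*(B\Z_2)=\F_2[u],\qquad H^*(B\langle I\rangle)=\F_2[t].
\]
Let $\R$, $\widetilde{\R}$ and $\C$ be the trivial, determinant and standard representations of $\Ot$. A map $\phi$ of $S^1$-spaces is \emph{conjugate-equivariant} if $\phi(zx)=\bar z\phi(x)$ for all $z\in S^1$.

A space of \emph{type $\Ot$-SWF at level $(a,b)$} is a finite based $\Ot$-CW complex $F$ such that $S^1$ acts freely off $F^{S^1}$, and $F^{S^1}$ is equivariantly homotopy equivalent to $S^{a\R\oplus b\widetilde{\R}}$. The group $\Z_2$ acts on $F^I$. We let $d(F^I)$ be the least degree of a class in $\widetilde H^*_{\Z_2}(F^I)$ that is not killed by a power of $u$.

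For any finite based $S^1$-CW complex $Z$ on which the action is free off $Z^{S^1}$, put
\[
Q(Z):=(Z/Z^{S^1})/S^1,\qquad M^*(Z):=H^*_{S^1}(Z,Z^{S^1})=\widetilde H^*(Q(Z)).
\]
The vector space $M^*(Z)$ is finite-dimensional and invariant under $S^1$-homotopy. Both equivariant and conjugate-equivariant maps induce maps on it. Let
\[
\partial:\widetilde H^*_{S^1}(Z^{S^1})\longrightarrow M^{*+1}(Z)
\]
be the connecting homomorphism. When $Z^{S^1}\simeq S^s$, its domain is $\F_2[U]\theta$ with $|\theta|=s$.

Given $F$ as above, set $s:=a+b$ and $S_m:=S^{s\R\oplus m\C}$. The Thom class of $S_m$ restricts to $U^m\theta$ on the $S^1$-fixed set. Hence
\begin{equation}\label{eq:sphere}
M^*(S_m)\text{ has the basis }\partial(U^j\theta)\quad(0\le j<m),\qquad |\partial(U^j\theta)|=s+1+2j.
\end{equation}

\subsection{Real Fr{\o}yshov invariants}
Let $\fs$ be a Real $\operatorname{spin}^c$ structure on $(Y,\tau)$, and let $\mathcal I$ be an antilinear involution of its spinor bundle lifting $\tau$. Together with the constant gauge transformations, the map $I(\alpha,\varphi)=(-\tau^*\alpha,\mathcal I\varphi)$ generates an $\Ot$-symmetry of the Seiberg--Witten flow. The Floer spectrum is a formal desuspension
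\[
\Sigma^{-a\R-b\widetilde{\R}-c\C}F\qquad(c\in\mathbb{Q}),
\]
where the Conley index $F$ is of type $\Ot$-SWF at level $(a,b)$; see \cite{KMT24,BH24,KPT26}.\footnote{To obtain an actual CW complex, take an invariant index pair consisting of compact manifolds with corners and triangulate it equivariantly.} Forgetting $I$ gives the spectrum of \cite{Man03}. By definition \cite[Definition 3.19]{KMT24},
\begin{equation}\label{eq:delta}
\delta_R(Y,\fs,\tau)=\tfrac12\bigl(d(F^I)-a-c\bigr).
\end{equation}
We may \emph{stabilize} $F$, that is, suspend it by copies of $\R$, $\widetilde{\R}$ and $\C$ and increase $a$, $b$ and $c$ accordingly.

\subsection{Relative Bauer--Furuta maps}
Let $W$ be a negative definite filling of $Y$ with $b_1(W)=0$, and suppose that $\tau$ extends to a smooth orientation-preserving involution of $W$. For a $\operatorname{spin}^c$ structure $\ft$ on $W$ extending $\fs$, the number
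\begin{equation}\label{eq:m}
m(\ft):=c+\frac{c_1(\ft)^2-\sigma(W)}{8}
\end{equation}
is an integer, which is nonnegative after stabilizing. The relative Bauer--Furuta invariant $\BF_{W,\ft}$ \cite{Man03,Kha15} is the stable homotopy class of an $S^1$-map $S_{m(\ft)}\to F$. The structure $\ft':=\tau^*\overline{\ft}$ also extends $\fs$, and $m(\ft')=m(\ft)$.

\begin{lemma}\label{lem:naturality}
After stabilizing, $\BF_{W,\ft}$ and $\BF_{W,\ft'}$ have representatives $g$ and $g'$ with $g'=I\circ g\circ\phi$, where $\phi$ is a conjugate-equivariant homeomorphism of $S_{m(\ft)}$.
\end{lemma}

\begin{proof}
Choose a $\tau$-invariant metric on $W$ that is a product near $Y$. By the definition of $\ft'$, there is an antilinear isometry $J$ from the spinor bundles of $\ft$ to those of $\ft'$ that covers $\tau$ and respects Clifford multiplication. Having identified $\ft|_Y$ with $\fs$, identify $\ft'|_Y$ with $\fs$ so that $J|_Y=\mathcal I$. This choice does not affect $\BF_{W,\ft'}$, since the gauge group of $Y$ is connected. Use $J$ to carry the reference connection for $\ft$ to one for $\ft'$.

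Let $J$ act on imaginary-valued forms by $-\tau^*$. Then $J$ is a conjugate-equivariant isometry that preserves the gauge-fixing conditions, intertwines the two Seiberg--Witten maps, and acts as $I$ on boundary values. It therefore carries each choice made in the finite-dimensional approximation for $\ft$ to an admissible choice for $\ft'$. If the first approximation is $g:S^V\to S^{V'}\wedge F$, then the second is
\[
g'=(J\wedge I)\circ g\circ J^{-1}:S^{JV}\longrightarrow S^{JV'}\wedge F.
\]
Identify $V'$ and $JV'$ with a sum of copies of $\R$ and $\C$ so that $J:V'\to JV'$ becomes complex conjugation. Then $J\wedge I$ is the involution $I$ of the stabilized space, and we take $\phi=J^{-1}$.
\end{proof}

The relation in the lemma persists under further stabilization, with $\phi$ extended by $I$ on the new coordinates.

\section{Lattice spectra}

\subsection{Carrying paths}\label{subsec:paths}
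A negative definite plumbing tree $\Gamma$ is \emph{almost rational} if lowering at most one weight turns it into the graph of a rational singularity \cite{Nem05}. Put $W:=W_\Gamma$. We regard a vertex $v$ as the homology class of its sphere, and write $v^*$ for its Poincar\'e dual. We identify $\operatorname{spin}^c$ structures on $W$ with characteristic covectors by means of $c_1$. Those extending $\fs$ form a single orbit under translation by the classes $2v^*$.

A \emph{lattice path} is a sequence $(\ell_0,\dots,\ell_N)$ in this orbit in which each difference $\ell_{i+1}-\ell_i$ equals $2v^*$ for some vertex $v$. The lattice homology of $(\Gamma,\fs)$ is computed by a complex of $\Z[U]$-modules generated by the cubes of the orbit \cite{Nem08,DSS26}. A path \emph{carries} the lattice homology if the inclusion of the subcomplex generated by its vertices and edges induces an isomorphism on homology. This condition and almost rationality enter our proof only as the hypotheses of the next theorem.

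\subsection{Lattice spectra and Seiberg--Witten Floer spectra}
Given a lattice path $(\ell_0,\dots,\ell_N)$, stabilize so that all the integers $m_i:=m(\ell_i)$ are nonnegative, and put $m_i':=\min\{m_i,m_{i+1}\}$. Form an $S^1$-space $X$ from $\bigvee_{i=0}^N S_{m_i}$ by attaching, for each $i<N$, the cylinder $S_{m_i'}\wedge[0,1]_+$ along the standard inclusions of its ends into $S_{m_i}$ and $S_{m_{i+1}}$. This space represents the lattice spectrum of the path.

\begin{theorem}[{\cite[Theorem 1.1 and Section 5]{DSS26}}]\label{thm:DSS}
Suppose that $\Gamma$ is almost rational and that $(\ell_0,\dots,\ell_N)$ carries the lattice homology of $(\Gamma,\fs)$. After stabilizing, there is an $S^1$-homotopy equivalence $f:X\to F$ whose restriction $f_i$ to $S_{m_i}$ represents $\BF_{W,\ell_i}$ for each $i$.
\end{theorem}

\section{Proof of Theorem \texorpdfstring{\ref{thm:main}}{1.1}}

\subsection{Almost \texorpdfstring{$I$}{I}-invariant paths}\label{subsec:almost}
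Let $\Gamma$, $\tau$ and $\fs$ be as in Theorem \ref{thm:main}. Consider a sequence $(\ft_{-n},\dots,\ft_{-1},\ft_1,\dots,\ft_n)$ of $\operatorname{spin}^c$ structures on $W$ extending $\fs$, where $n\ge1$, and put $k_i:=c_1(\ft_i)$. It is an \emph{almost $I$-invariant path} \cite{KPT26,Jo26a} if:
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
\item $\ft_{-i}=\tau^*\overline{\ft}_i$ for all $i$.
\item $(k_{-n},\dots,k_{-1})$ and $(k_1,\dots,k_n)$ are lattice paths.
\item $k_1-k_{-1}=2\sum_{v\in B}v^*$, where $B$ is a possibly empty set of pairwise nonadjacent vertices, and $\tau$ maps the sphere of each $v\in B$ to itself, preserving its orientation.
\end{enumerate}
Join $k_{-1}$ to $k_1$ by adding the classes $2v^*$, $v\in B$, one at a time. If $B$ is empty, list $k_{-1}=k_1$ only once. The resulting lattice path $(\ell_0,\dots,\ell_N)$ is called a \emph{completion}, and the almost $I$-invariant path \emph{carries} the lattice homology if a completion does. Note that
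\begin{equation}\label{eq:symmetry}
\ell_{N-i}=-\tau^*\ell_i\qquad(0\le i\le n-1).
\end{equation}
The part of the completion from $k_{-1}$ to $k_1$ is indexed by the \emph{central interval} $C:=[n-1,N-n+1]$.

\begin{lemma}\label{lem:center}
For every integer $i\in C$, we have $m_i=m(\ft_1)$.
\end{lemma}

\begin{proof}
Let $v\in B$. Since $\tau_*v=v$, condition (1) gives $k_1(v)=-k_{-1}(v)$, while (3) gives $k_1(v)-k_{-1}(v)=2\,v\cdot v$. Hence $k_{-1}(v)=-v\cdot v$. The other vertices of $B$ are orthogonal to $v$. So at the step from $\ell$ to $\ell+2v^*$ we still have $\ell(v)=-v\cdot v$, and the square changes by $4(\ell(v)+v\cdot v)=0$.
\end{proof}

\subsection{Equivariant algebraic topology}
The following criterion does not refer to plumbings.

\begin{proposition}\label{prop:criterion}
Let $F$ be of type $\Ot$-SWF at level $(a,b)$, and regard $1+I$ as an endomorphism of $M:=M^*(F)$. Assume that
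\begin{equation}\label{eq:hypothesis}
\ker(1+I)=\im\partial+\im(1+I).
\end{equation}
Then $d(F^I)=a+\mu$, where $\mu:=\dim\ker(1+I)-\dim\im(1+I)$.
\end{proposition}

\begin{proof}
Put $E:=F^{S^1}$, $Q:=Q(F)$ and
\[
A^*:=H^*_{\Ot}(F,E)=\widetilde H^*_{\langle I\rangle}(Q).
\]
Let $P\subset A$ be the image of the connecting homomorphism $\widetilde H^{*-1}_{\Ot}(E)\to A^*$. It is an $\F_2[t]$-submodule.

\smallskip
\textbf{Step 1:} \emph{For large $p$, we have $A^p\subset P$ and $\dim A^p=\mu$.}

The Gysin sequence of the double cover of Borel constructions given by $S^1\subset\Ot$ is
\[
\cdots\longrightarrow M^{p-1}\xrightarrow{\ \tr\ }A^{p-1}\xrightarrow{\ t\ }A^p\xrightarrow{\ \rho\ }M^p\xrightarrow{\ \tr\ }A^p\longrightarrow\cdots.
\]
Here $\rho$ is restriction and $\tr$ is the transfer, so $\rho\circ\tr=1+I$ and $\rho(A)\subset\ker(1+I)$. The restriction $\widetilde H^*_{\Ot}(E)\to\widetilde H^*_{S^1}(E)$ is onto, because $\theta$ lifts to the mod $2$ Thom class and $U$ lifts to $w_2$. Hence $\rho(P)=\im\partial$, and \eqref{eq:hypothesis} says that $\ker(1+I)=\rho(P+\tr M)$. Consequently,
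\[
\rho(A)=\ker(1+I)\qquad\text{and}\qquad A=P+\tr M+tA.
\]

Since $t\cdot\tr M=0$, the second equality gives $tA\subset P+t^2A$. By iteration, $tA\subset P+t^rA$ for every $r$. As $A$ vanishes in negative degrees, $tA\subset P$. For large $p$ we have $M^p=0$, so $A^p=tA^{p-1}\subset P$.

The first equality gives $\ker\tr=\ker(1+I)$, so $\tr$ and $1+I$ have the same rank. By exactness,
\[
\dim A^p-\dim A^{p-1}=\dim\rho(A^p)-\dim\tr(M^{p-1}).
\]
Summing over degrees shows that $\dim A^p=\mu$ for large $p$.

\smallskip
\textbf{Step 2:} \emph{Restriction to the fixed points of $I$.}

Suppose that $I$ preserves a free orbit $S^1x\subset F$, say $Ix=zx$. For $\zeta\in S^1$, the point $\zeta x$ is fixed by $I$ exactly when $\zeta^2=z$. The orbit thus meets $F^I$ in one pair of antipodal points, and
\[
Q^I=(F^I/E^I)/\Z_2.
\]
Put $R^*:=H^*_{\Z_2}(F^I,E^I)=\widetilde H^*(Q^I)$ and $D:=\Z_2\times\langle I\rangle\subset\Ot$. Restricting both the group and the space gives a commutative square of connecting homomorphisms
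\[
\begin{CD}
\widetilde H^{p-1}_{\Ot}(E) @>>> H^p_{\Ot}(F,E)\\
@VVV @VVV\\
\widetilde H^{p-1}_{D}(E^I) @>>> H^p_{D}(F^I,E^I).
\end{CD}
\]
The right vertical map is the restriction $\widetilde H^p_{\langle I\rangle}(Q)\to\widetilde H^p_{\langle I\rangle}(Q^I)$. It is an isomorphism for $p>\dim Q$, since $I$ acts freely on $Q-Q^I$. By Step 1, for large $p$ the bottom map is therefore onto, and its target has dimension $\mu$.

Now $I$ acts trivially on $F^I$. By the K\"unneth theorem, the bottom map is obtained by tensoring the connecting homomorphism
\[
\partial_R:\widetilde H^{*-1}_{\Z_2}(E^I)\longrightarrow R^*
\]
with $\F_2[t]$, and for large $p$ its target is $\bigoplus_j R^jt^{p-j}\cong R$. So $\partial_R$ is onto and $\dim R=\mu$. The exact sequence of the pair $(F^I,E^I)$ then gives $\widetilde H^*_{\Z_2}(F^I)\cong\ker\partial_R$.

Finally, $E^I\simeq S^a$, so $\widetilde H^*_{\Z_2}(E^I)$ is a free $\F_2[u]$-module on one generator of degree $a$. Its only graded submodule of codimension $\mu$ is free on one generator of degree $a+\mu$. Hence $d(F^I)=a+\mu$.
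\end{proof}

\subsection{Proof of Theorem \texorpdfstring{\ref{thm:main}}{1.1}}
Apply Theorem \ref{thm:DSS} to a carrying completion $(\ell_0,\dots,\ell_N)$. By \eqref{eq:symmetry} and Lemma \ref{lem:naturality}, we may stabilize so that there are also $S^1$-homotopies
\begin{equation}\label{eq:homotopies}
f_{N-i}\simeq I\circ f_i\circ\phi_i\qquad(0\le i\le n-1),
\end{equation}
where each $\phi_i$ is a conjugate-equivariant homeomorphism. We now keep $F$ fixed.

For $j\ge0$, let $T_j\subset[0,N]$ be the subcomplex consisting of the vertices $i$ with $m_i>j$ and the edges $[i,i+1]$ with $m_i'>j$. It is a disjoint union of closed intervals, some of which may be points. By \eqref{eq:symmetry} and Lemma \ref{lem:center} we have $m_{N-i}=m_i$ for all $i$, so the reflection $i\mapsto N-i$ preserves $T_j$. The same lemma shows that $T_j$ contains $C$ if $j<m(\ft_1)$, and is disjoint from $C$ otherwise.

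\begin{lemma}\label{lem:functions}
The space $M^*(F)$ is concentrated in the degrees $s+1+2j$ with $j\ge0$, and $M^{s+1+2j}(F)$ can be identified with the space of locally constant functions $T_j\to\F_2$ so that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item The class $\partial(U^j\theta)$ is the constant function $1$.
\item The involution acts by $(Ix)(i)=x(N-i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is an $S^1$-homotopy equivalence, the decomposition of $X$ into spheres and cylinders gives a Mayer--Vietoris sequence
\[
\cdots\longrightarrow M^p(F)\xrightarrow{(f_i^*)}\bigoplus_{i=0}^{N}M^p(S_{m_i})\xrightarrow{\ \Delta\ }\bigoplus_{i=0}^{N-1}M^p(S_{m_i'})\longrightarrow M^{p+1}(F)\longrightarrow\cdots.
\]
By \eqref{eq:sphere}, both sums vanish unless $p=s+1+2j$ with $j\ge0$. In that degree, $\Delta$ is the coboundary map from $0$-cochains to $1$-cochains of $T_j$. It is onto, and its kernel consists of the locally constant functions. This gives the identification, with $x(i)=f_i^*x\in\F_2$ for each vertex $i\in T_j$.

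Since $X^{S^1}=S^s\wedge[0,N]_+$, each $f_i$ is a homotopy equivalence on $S^1$-fixed sets. Part (a) follows from the naturality of $\partial$.

For (b), let $i$ be a vertex of $T_j$. If $i\le n-1$, then \eqref{eq:homotopies} gives
\[
f_{N-i}^*x=\phi_i^*f_i^*(Ix)=f_i^*(Ix),
\]
because $\phi_i^*$ is an automorphism of a group of order two. Replacing $x$ by $Ix$ gives the formula for $i\ge N-n+1$. If $i\in C$, then $C\subset T_j$, so $x$ and $Ix$ are constant on $C$, and the formula follows from the case $i=n-1$.
\end{proof}

By part (b), in degree $s+1+2j$ the kernel of $1+I$ consists of the symmetric functions. The image of $1+I$ consists of the symmetric functions that vanish on every component of $T_j$ preserved by the reflection. A component is preserved exactly when it contains the midpoint $N/2$, which lies in $C$. So there is one such component if $j<m(\ft_1)$, and none otherwise.

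It follows that every symmetric function is the sum of a constant function and an element of $\im(1+I)$. By part (a), this is the hypothesis \eqref{eq:hypothesis}. It also follows that $\mu=m(\ft_1)$. Proposition \ref{prop:criterion} gives $d(F^I)=a+m(\ft_1)$, and by \eqref{eq:delta} and \eqref{eq:m},
\[
\delta_R(Y_\Gamma,\fs,\tau|_{Y_\Gamma})=\frac{m(\ft_1)-c}{2}=\frac{c_1(\ft_1)^2-\sigma(W_\Gamma)}{16}.
\]
Since $c_1(\ft_{-1})^2=c_1(\ft_1)^2$, Theorem \ref{thm:main} is proved. \qed

\end{document}
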